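\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\fg}{\mathfrak g}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Sharp thresholds for Gowers-Host-Kra norms]{Functions of large Gowers-Host-Kra norms on Euclidean spaces: the sharp thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix $k\geq2$, $n\geq1$ and $p_k=2^k/(k+1)$. Eisner and Tao found the maximum $A(k,n)$ of the ratio $\|f\|_{U^k}/\|f\|_{p_k}$ on $\R^n$, and Neuman described the functions for which this ratio is nearly maximal. We prove an inverse theorem for every value of the ratio, and show that new structure appears exactly at the values $A(k,n+1),A(k,n+2),\dots$. Above $A(k,m+1)$, the function correlates with a nilsequence whose top-degree commutator form has rank $2r$, placed on a multiprogression of dimension $d$, where $d+r\leq m$. Each threshold is best possible. The same method gives sharp thresholds of every order for totally ergodic systems, where Eisner and Tao had found the first threshold for $U^3$. We also show that the literal extension of their theorem to higher orders is false.
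\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent Fix integers $k\geq2$ and $n\geq1$. Write $e(t)=e^{2\pi it}$, and let $\mathcal C$ be complex conjugation. The Gowers inner product of functions $f_\alpha:\R^n\to\mathbb C$, $\alpha\in\{0,1\}^k$, is
\[
\cT_k(f_\alpha)=\int_{(\R^n)^{k+1}}\prod_{\alpha}\mathcal C^{|\alpha|}f_\alpha(x+\alpha\cdot h)\,dx\,dh,
\]
and the Gowers-Host-Kra norm \cite{Go,HK} is $\|f\|_{U^k}=\cT_k(f,\dots,f)^{1/2^k}$. Eisner and Tao \cite{ET} proved that
\begin{equation}\label{eq:ET}
\|f\|_{U^k}\leq A(k,n)\|f\|_{p_k},\qquad p_k=\frac{2^k}{k+1},\qquad A(k,n)^{2^k}=\Big(\frac{2^k}{(k+1)^{(k+1)/2}}\Big)^n.
\end{equation}
The extremizers are the multiples of Gaussians by phases $e(P)$, with $P$ a real polynomial of degree at most $k-1$. Neuman \cite{Ne} showed that near extremizers are close to extremizers; the case $k=2$ is due to Christ \cite{Ch}. These results concern an unspecified neighbourhood of the maximum. We ask how far the ratio $\|f\|_{U^k}/\|f\|_{p_k}$ must fall before a different structure can appear, and what that structure is. The first threshold turns out to be the sharp constant in one more dimension.

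\begin{theorem}\label{thm:first}
For every $\eta>0$ there is $c=c(k,n,\eta)>0$ such that the following holds. If $\|f\|_{p_k}=1$ and $\|f\|_{U^k}\geq A(k,n+1)+\eta$, then there are a parallelepiped $Q\subset\R^n$ and a real polynomial $P$ of degree at most $k-1$ with
\[
\|1_Qf\,e(-P)\|_{U^{k-1}}\geq c\,|Q|^{1/p_{k-1}-1/p_k}.
\]
If $k\leq3$, there is also an extremizer $\mathcal F\neq0$ of \eqref{eq:ET} with $|\langle f,\mathcal F\rangle|\geq c\|\mathcal F\|_{p_k'}$. Both conclusions fail if $A(k,n+1)$ is replaced by a smaller number.
\end{theorem}

\noindent Below this threshold, the support may spread along an arithmetic progression, and the phase may acquire brackets, as in $e(\{ax\}bx^{k-2})$. Our main theorem says that each new direction of the progression and each bracket costs a factor $A(k,1)$. To state it we need some definitions. From now on $p=p_k$ and $s=k-1$.

Let $\Lambda_d=\R^n\times\Z^{d-n}$. A \emph{multiprogression of dimension $d$} is a set
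\[
Q=\sigma(B),\qquad B=[0,1]^n\times\prod_{i=n+1}^d\{0,\dots,N_i\}\subset\Lambda_d,
\]
where $\sigma:\R^d\to\R^n$ is affine and is bijective on $\R^n\times\{0\}$. It is \emph{proper} if $\sigma$ is injective on $B+B$.

A \emph{filtered nilmanifold of degree $s$} is a quotient $X=G/\Gamma$ of a connected, simply connected nilpotent Lie group by a lattice, together with closed connected subgroups
\[
G=G_0=G_1\supset G_2\supset\dots\supset G_{s+1}=\{1\},\qquad [G_i,G_l]\subset G_{i+l}.
\]
Each $G_i$ is required to be \emph{rational}, meaning that $\Gamma\cap G_i$ is cocompact in $G_i$. Let $\fg_i$ be its Lie algebra. A map $g:\R^d\to G$ is \emph{polynomial} if $g(y)=\exp\sum_\nu y^\nu v_\nu$ with $v_\nu\in\fg_{|\nu|}$. A \emph{vertical frequency} is a continuous homomorphism $\xi:G_s\to\R$ that is integer valued on $\Gamma\cap G_s$; we also view it as a linear form on $\fg_s$. A function $F$ on $X$ has frequency $\xi$ if $F(zx)=e(\xi(z))F(x)$ for all $z\in G_s$. A continuous such $F$ is called a \emph{vertical character}. The \emph{rank} of $\xi$, and of $F$, is the integer
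\begin{equation}\label{eq:rank}
r=\frac12\sum_{i=1}^{s-1}\rank B_i,\qquad B_i:\fg_i\times\fg_{s-i}\to\R,\quad B_i(v,w)=\xi([v,w]).
\end{equation}
Thus $2r$ is the dimension of the coadjoint orbit of $\xi$ for the graded Lie algebra $\bigoplus\fg_i/\fg_{i+1}$. The model of rank $r$ is the phase $e(\sum_{i\leq r}\{a_ix\}b_ix^{s-1})$; its nilmanifold appears in Section \ref{sec:sharp}.

Finally, let $F$ be a vertical character of rank $r$ on a filtered nilmanifold of degree $s$. A \emph{packet built from $F$} is a function $\psi$ supported on a proper multiprogression $Q=\sigma(B)$, of some dimension $d$, such that
\[
\psi(\sigma(y))=|Q|^{-1/p'}F(g(y)\Gamma),\qquad y\in B,
\]
for a polynomial map $g$. Its \emph{total dimension} is $d+r$. Note that $\|\psi\|_{p'}\leq\|F\|_\infty$.

\begin{theorem}\label{thm:main}
Let $m\geq n$ be an integer and $\eta>0$. There are $c>0$ and a finite set of vertical characters, depending only on $k,n,m,\eta$, such that the following holds. If $\|f\|_p=1$ and
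\[
\|f\|_{U^k}\geq A(k,m+1)+\eta,
\]
then $|\langle f,\psi\rangle|\geq c$ for a packet $\psi$ of total dimension at most $m$ built from one of these characters. The statement fails if $A(k,m+1)$ is replaced by a smaller number.
\end{theorem}

\noindent Since $A(k,m)\to0$ as $m\to\infty$, this covers every positive value of the ratio. We prove it in a sequential form. Call a bounded sequence $(f_j)$ in $L^p(\R^n)$ \emph{$m$-null} if, for each vertical character $F$, we have $\langle f_j,\psi\rangle\to0$ uniformly over the packets $\psi$ of total dimension at most $m$ built from $F$.

\begin{theorem}\label{thm:seq}
If $(f_j)$ is $m$-null, then $\limsup\|f_j\|_{U^k}\leq A(k,m+1)\limsup\|f_j\|_p$.
\end{theorem}

\noindent The main new ingredient is that a frequency of rank $r$ behaves like $r$ Euclidean dimensions.

\begin{theorem}\label{thm:nil}
Let $X$ be a filtered nilmanifold of degree $k-1$, and let $F\in L^p(X)$ have a vertical frequency of rank $r$. Then $\|F\|_{U^k(X)}\leq A(k,r)\|F\|_p$.
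\end{theorem}

\noindent Eisner and Tao \cite[\S1.4]{ET} discovered a threshold of this kind for $k=3$. On a totally ergodic system, $\|f\|_{U^3}>2^{-1/8}\|f\|_2$ forces correlation with a quadratic phase, and the constant $2^{-1/8}=A(3,1)$ is sharp. They gave versions for intervals and cyclic groups as well. Their proof uses $p_3=2$ and the structure of two-step nilmanifolds. Theorem \ref{thm:nil} gives the thresholds for all orders and all ranks.

\begin{theorem}\label{thm:erg}
Let $k\geq3$ and $r\geq0$.

{\rm(a)} On a totally ergodic system, every $f\in L^p$ with $\|f\|_{U^k}>A(k,r+1)\|f\|_p$ has nonzero inner product with a vertical character of rank at most $r$ on a $(k-1)$-step nilfactor. The constant $A(k,r+1)$ is best possible.

{\rm(b)} For every $\eta>0$ there are $c>0$ and a finite set of vertical characters of rank at most $r$, on filtered nilmanifolds of degree $k-1$, such that the following holds. Let $N$ be prime, and let $f:\Z/N\Z\to\mathbb C$ satisfy $|f|\leq1$ and $\|f\|_{U^k}\geq A(k,r+1)\|f\|_p+\eta$ for the uniform probability measure. Then $|\mathbb E_xf(x)\overline{F(g(x)\Gamma)}|\geq c$ for some $F$ in the set and some polynomial $g$ such that $g(x)\Gamma$ is $N$-periodic on $\Z$.
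\end{theorem}

\noindent The sharp threshold of Eisner and Tao is the case $k=3$, $r=0$ of (a). For general $k$, rank zero means a polynomial phase times a nilsequence of degree $k-2$ (Lemma \ref{lem:zero}). One might hope to drop this lower-order factor, as one can for $k=3$. That is impossible.

\begin{theorem}\label{thm:false}
There are a totally ergodic system and a function $f$ on it, with $|f|=1$ and orthogonal to all polynomial phases, such that $\|f\|_{U^k}^{2^k}\geq\frac23\,4^{2-k}$ for all $k\geq3$ and $\|f\|_{U^5}^{32}\geq\frac{121}{810}$. In particular $\|f\|_{U^k}>A(k,1)$ for $k=5$ and for all $k\geq63$.
\end{theorem}

\noindent We do not determine the threshold for correlation with a polynomial phase alone when $k\geq4$. Also, the thresholds above are explicit, but the constants $c$ come from compactness and are not.

The inverse theorem for bounded functions on an interval of integers is due to Green, Tao and Ziegler \cite{GTZ}, with quasipolynomial bounds by Leng, Sah and Sawhney \cite{LSS}. Tao \cite{Ta} treated bounded functions on $[0,1]$, and Candela and Szegedy \cite{CS} treated compact abelian groups. These theorems do not identify the values of the norm at which the structure changes. On the analytic side, recent stability theorems for Brascamp-Lieb inequalities \cite{BC,AF} and for variants of the Gowers norms \cite{KR} measure the distance to Gaussians. The use of multiprogressions and Freiman's theorem in such problems is due to Christ \cite{ChY,Ch}. The link between the $U^3$ norms of a nilmanifold and of a Euclidean space is due to Eisner and Tao. Our deepest inputs are the regularity theorem of \cite{CS}, a result from \cite{CGS}, and, for Theorem \ref{thm:erg}(a), the structure theorem of \cite{HK}.

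Section \ref{sec:nil} proves Theorem \ref{thm:nil}. Section \ref{sec:loc} reduces a Euclidean sequence to a single multiprogression, and Section \ref{sec:model} replaces the result by a function on a nilmanifold. Sections \ref{sec:euclid} and \ref{sec:erg} prove the inverse theorems. All statements of sharpness, and Theorem \ref{thm:false}, are proved in Section \ref{sec:sharp}.

\section{Basics}\label{sec:basics}

\noindent We write $|E|$ for Lebesgue measure and $\#S$ for cardinality. Locally compact groups are second countable. The form $\cT_k$ makes sense on every locally compact abelian group. It satisfies the Gowers-Cauchy-Schwarz inequality $|\cT_k(f_\alpha)|\leq\prod_\alpha\|f_\alpha\|_{U^k}$.

\subsection{Polynomials on the cube}

Put $\alpha^S=\prod_{l\in S}\alpha_l$. For an abelian group $Z$, let $\cP_i(Z)$ be the group of maps $\alpha\mapsto\sum_{\#S\leq i}\alpha^Sz_S$ on $\{0,1\}^k$, with $z_S\in Z$. We give it the product Haar measure in the coefficients $z_S$. Set
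\[
D_i=\sum_{l\leq i}\binom kl,\qquad q_i=2^k/D_i.
\]
The exponents $q_i$ decrease, $q_1=p$, and $q_i\geq2$ for $i\leq s/2$. The sum $\sum_\alpha(-1)^{|\alpha|}\alpha^S\alpha^T$ is $\pm1$ if $S\cup T=\{1,\dots,k\}$, and is zero otherwise. Hence, for $z:\{0,1\}^k\to Z$,
\begin{equation}\label{eq:dual}
z\in\cP_i(Z)\iff\sum_\alpha(-1)^{|\alpha|}\alpha^Sz_\alpha=0\ \text{ whenever }\#S\leq k-1-i.
\end{equation}

\begin{lemma}\label{lem:BL}
Let $Z=\R^\rho\times Z'$ with $Z'$ locally compact abelian. Suppose that $i=1$ or $1\leq i\leq s/2$. Then, for measurable $\varphi_\alpha\geq0$,
\[
\int_{\cP_i(Z)}\prod_\alpha\varphi_\alpha(z_\alpha)\,dz\leq A(k,\rho)^{2^k}\prod_\alpha\|\varphi_\alpha\|_{L^{q_i}(Z)}.
\]
\end{lemma}

\begin{proof}
The inequality does not depend on the normalization of Haar measure, and by Fubini's theorem its constants multiply over direct products. So it suffices to treat $Z'$ and $\R$.

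Evaluation on a Hamming ball of radius $i$ is a measure preserving isomorphism $\cP_i(Z')\to(Z')^{D_i}$. There are $2^k$ such balls, and each vertex lies in $D_i$ of them. H\"older's inequality, applied to the $2^k$ functions $\prod_{\alpha\in\text{ball}}\varphi_\alpha(z_\alpha)^{1/D_i}$, gives the constant $1$ on $Z'$.

Now view $V=\cP_i(\R)$ as a subspace of $\R^{2^k}$. It is invariant under the reflections of the cube. So the projections to $V$ of the coordinate vectors all have squared length $1/q_i$, and the corresponding unit vectors satisfy $\sum_\alpha q_i^{-1}u_\alpha\otimes u_\alpha=\mathrm{Id}_V$. Ball's form of the Brascamp-Lieb inequality \cite{Ba} states that then $\int_V\prod_\alpha\varphi_\alpha(\langle v,u_\alpha\rangle)\,dv\leq\prod_\alpha\|\varphi_\alpha\|_{q_i}$. After rescaling the $\varphi_\alpha$, this gives the constant $q_i^{D_i/2}$ for the Euclidean measure on $V$.

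The functions $\prod_{l\in S}(\alpha_l-\frac12)$ are orthogonal, have squared length $2^k4^{-\#S}$, and are related to the $\alpha^S$ by a unitriangular matrix. For our measure, the square of the constant is therefore
\[
\prod_{\#S\leq i}\frac{4^{\#S}}{D_i}.
\]
For $i=1$ this equals $4^k/(k+1)^{k+1}=A(k,1)^{2^{k+1}}$. If $2i+1\leq k$, then $D_i\geq\sum_{l\leq i}\binom{2i+1}l=4^i$, so every factor is at most $1$. Keeping only the factors with $\#S\leq1$, and using $D_i\geq k+1$, gives the same bound.
\end{proof}

\begin{lemma}\label{lem:transfer}
Let $\sigma:Z\to Z'$ be an affine map of locally compact abelian groups which is a local homeomorphism and is injective on $B+B$, where $B$ is compact. If $f$ is supported in $\sigma(B)$, then passing from $f$ to $1_B\cdot(f\circ\sigma)$ multiplies the $U^k$ and $L^p$ norms by the same constant.
\end{lemma}

\begin{proof}
A map from $\{0,1\}^k$ is affine exactly when all its two-dimensional faces are parallelograms. So $\sigma$ matches the affine cubes in $B$ with those in $\sigma(B)$. If $\sigma$ locally multiplies measure by $\lambda$, it multiplies the measure of cubes by $\lambda^{k+1}=\lambda^{2^k/p}$.
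\end{proof}

\subsection{Cubes on nilmanifolds}

For the standard facts in this subsection see \cite[Chapter 12]{HKb} and \cite[Appendix E]{GT}. Let $X=G/\Gamma$ be a filtered nilmanifold. The group $C^k(G)$ consists of the maps $\alpha\mapsto\exp\sum_S\alpha^Sv_S$ with $v_S\in\fg_{\#S}$. Its image $C^k(X)\subset X^{2^k}$ is a nilmanifold, whose points are the \emph{$k$-cubes} of $X$. Integration against its Haar probability measure defines $\cT_k$ and the seminorm $U^k(X)$, and the Gowers-Cauchy-Schwarz inequality holds. A vertex and its $k$ neighbours are independent and uniformly distributed, so the H\"older argument above gives
\begin{equation}\label{eq:trivial}
\|F\|_{U^k(X)}\leq\|F\|_p.
\end{equation}
Polynomial maps form a group, by the Baker-Campbell-Hausdorff formula, and they send affine cubes to cubes.

Let $J$ be a connected rational subgroup with $G_{l+1}\subset J\subset G_l$ for some $l\geq1$. It is normal. Give $J$ and $G/J$ the induced filtrations. Then $C^k(G)/C^k(J)=C^k(G/J)$, and
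\begin{equation}\label{eq:quot}
\int_{C^k(X)}\Psi=\int_{C^k(G/J\Gamma)}\int_{C^k(J/(J\cap\Gamma))}\Psi\big((g_\alpha z_\alpha\Gamma)_\alpha\big)\,dz\,dg,
\end{equation}
where $(g_\alpha)\in C^k(G)$ is any lift of the outer variable. In particular, a function of frequency $\xi$ descends to the quotient by $\ker\xi$ with the same norms and rank. So we may assume, when convenient, that $\xi$ is injective.

If $X$ has degree $l-1$, one vertex of an $l$-cube is determined by the others. The Stone-Weierstrass theorem then gives the following. For $F\in C(X)$ and $\epsilon>0$, there are finitely many $F_{i,\alpha}\in C(X)$ such that
\begin{equation}\label{eq:corner}
\Big|F(x_0)-\sum_i\prod_{\alpha\neq0}F_{i,\alpha}(x_\alpha)\Big|\leq\epsilon\qquad\text{for all }(x_\alpha)\in C^l(X).
\end{equation}

\begin{lemma}\label{lem:zero}
Let $F$ be a vertical character of rank $0$ on a filtered nilmanifold of degree $s$. There is a continuous function $F'$ on a filtered nilmanifold $G'/\Gamma'$ of degree $s-1$ such that, for every polynomial $g$,
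\[
F(g(y)\Gamma)=e(P(y))F'(g'(y)\Gamma')
\]
with $g'$ polynomial and $P$ a real polynomial of degree at most $s$.
\end{lemma}

\begin{proof}
For $s=1$ take $F'$ constant. Otherwise assume that $\xi$ is injective. Then $[\fg_i,\fg_{s-i}]=0$ for all $i$, so replacing $G_s$ by $\{1\}$ gives a filtration of degree $s-1$ on the same nilmanifold. The terms of degree $s$ in $\log g$ are central. Remove them to obtain $g'$, apply $\xi$ to them to obtain $P$, and take $F'=F$.
\end{proof}

\section{Control of vertical frequencies}\label{sec:nil}

\noindent We expand $F$ in a Fourier series along a large abelian normal subgroup, as in Kirillov's orbit method. The forms $B_i$ then couple coordinates on the quotient with Fourier modes, and each coupled pair becomes a real line. Lemma \ref{lem:BL} gains a factor for each line.

\subsection{Proof of Theorem \ref{thm:nil}}

By \eqref{eq:trivial} we may assume that $r\geq1$, so that $s\geq2$, and that $F$ is smooth. We also assume that $\xi$ is injective.

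\subsubsection{Set-up}
Put $t=\lfloor s/2\rfloor$. If $s$ is odd, let $J=G_{t+1}$. If $s$ is even, $B_t$ is a rational alternating form on $G_t/G_{t+1}$; let $J$ be the preimage in $G_t$ of a maximal isotropic rational subspace. In both cases $J$ is abelian and $G_{t+1}\subset J\subset G_{s-t}$. Put $J_l=J\cap G_l$.

For $0\leq i\leq t$, let $H^i=G/G_{i+1}J$, let $\Gamma^i$ be the image of $\Gamma$ in $H^i$, and let $X^i=H^i/\Gamma^i$. Let $\Xi^i$ be the set of continuous homomorphisms $\zeta:J_{s-i}\to\R$ which are integer valued on $\Gamma\cap J_{s-i}$ and agree with $\xi$ on $G_s$. The group $G_{i+1}J$ commutes with $J_{s-i}$, so $\Gamma^i$ acts on $\Xi^i$ by $(\gamma\zeta)(z)=\zeta(\gamma^{-1}z\gamma)$. Let $\Sigma^i$ be the set of families $(\zeta_\alpha)$ in $\Xi^i$ such that
\[
\sum_\alpha(-1)^{|\alpha|}\zeta_\alpha(z_\alpha)=0\qquad\text{for all }(z_\alpha)\in C^k(J_{s-i}).
\]
Since $C^k(J_{s-i})$ is normal in $C^k(G)$, the set $\Sigma^i$ is invariant under $C^k(H^i)\cap(\Gamma^i)^{2^k}$.

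Call $\Phi:H^i\times\Xi^i\to[0,\infty]$ \emph{equivariant} if $\Phi(h\gamma,\zeta)=\Phi(h,\gamma\zeta)$ for all $\gamma\in\Gamma^i$. For such $\Phi$ the following quantities are well defined:
\[
I_i(\Phi)=\int_{C^k(X^i)}\sum_{(\zeta_\alpha)\in\Sigma^i}\prod_\alpha\Phi(h_\alpha,\zeta_\alpha)\,dh,\qquad
\mathcal N_i(\Phi)=\Big(\int_{X^i}\|\Phi(h,\cdot)\|_{\ell^{q_i}}^p\,dh\Big)^{1/p}.
\]

Expand $F$ along the torus $J/(J\cap\Gamma)$:
\[
F(gz\Gamma)=\sum_{\zeta\in\Xi^t}\hat F(g,\zeta)e(\zeta(z)),\qquad z\in J.
\]
The function $\Phi_t=|\hat F|$ depends on $g$ only through $gJ\in H^t$. It is equivariant because $g\gamma z\Gamma=g(\gamma z\gamma^{-1})\Gamma$. Insert the expansion into \eqref{eq:quot}. The inner integral keeps exactly the terms in $\Sigma^t$. Together with Plancherel's theorem and $2\leq q_t\leq p$, this gives
\begin{equation}\label{eq:start}
\|F\|_{U^k}^{2^k}\leq I_t(\Phi_t),\qquad\mathcal N_t(\Phi_t)\leq\|F\|_p.
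\end{equation}

\subsubsection{Descent}
Put $r_i=\rank B_i$ for $i<s/2$, and $r_i=\frac12\rank B_i$ for $i=s/2$. Then $r_1+\dots+r_t=r$.

\begin{claim}\label{cl:step}
Let $1\leq i\leq t$. For each equivariant $\Phi$ on $H^i\times\Xi^i$ there is an equivariant $\Phi'$ on $H^{i-1}\times\Xi^{i-1}$ with
\[
I_i(\Phi)\leq A(k,r_i)^{2^k}I_{i-1}(\Phi'),\qquad\mathcal N_{i-1}(\Phi')\leq\mathcal N_i(\Phi).
\]
\end{claim}

\begin{proof}
Let $V=G_i/G_{i+1}J$. This is a central vector subgroup of $H^i$, with lattice $L=V\cap\Gamma^i$, and $C^k(V)=\cP_i(V)$. Give $V/L$ measure $1$. The fibres of the restriction map $\Xi^i\to\Xi^{i-1}$ are cosets of the group $M$ of homomorphisms $J_{s-i}\to\R$ which vanish on $J_{s-i+1}$ and are integer valued on $\Gamma\cap J_{s-i}$. Define
\[
\Phi'(h,\zeta')=\Big(\int_{V/L}\sum_{\zeta\mapsto\zeta'}\Phi(hz,\zeta)^{q_i}\,dz\Big)^{1/q_i}.
\]
This function is equivariant. Since $q_{i-1}\geq q_i$ and $q_i\leq p$,
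\[
\|\Phi'(h,\cdot)\|_{\ell^{q_{i-1}}}\leq\|\Phi'(h,\cdot)\|_{\ell^{q_i}}\leq\Big(\int_{V/L}\|\Phi(hz,\cdot)\|_{\ell^{q_i}}^p\,dz\Big)^{1/p}.
\]
This proves the second inequality.

An element $\gamma\in L$ acts on $\Xi^i$ by $\gamma\zeta=\zeta+b(\gamma)$, where
\[
b(\gamma)(z)=\xi(\gamma^{-1}z\gamma z^{-1})=-B_i(\log\gamma,\log z).
\]
The homomorphism $b:L\to M$ has rank $r_i$. Indeed, for $i<s/2$ we have $V=G_i/G_{i+1}$ and $J_{s-i}=G_{s-i}$. For $i=s/2$, a maximal isotropic subspace is its own orthogonal complement and has codimension $\frac12\rank B_i$.

Consider the locally compact abelian group
\[
Z=(V\times M)/\{(\gamma,-b(\gamma)):\gamma\in L\}.
\]
Its identity component is $V/\ker b$, the product of $\R^{r_i}$ and a torus. This subgroup is open and divisible, hence a direct factor. So $Z\cong\R^{r_i}\times Z'$ for some $Z'$. We normalize Haar measure by identifying $Z$ with the product of $M$ and a fundamental domain for $L$.

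Apply \eqref{eq:quot} to $I_i(\Phi)$ with the subgroup $V$. Fix the outer cube $(h_\alpha)$, and group the terms of the sum by their restriction $(\zeta'_\alpha)\in\Sigma^{i-1}$. By \eqref{eq:dual}, the families with a given restriction, if there are any, form a coset $(\zeta_\alpha)+\cP_i(M)$. By equivariance, the functions $\varphi_\alpha(z,\mu)=\Phi(h_\alpha z,\zeta_\alpha+\mu)$ are defined on $Z$. The contribution of this coset to the inner integral is
\[
\int_{\cP_i(Z)}\prod_\alpha\varphi_\alpha\leq A(k,r_i)^{2^k}\prod_\alpha\|\varphi_\alpha\|_{L^{q_i}(Z)}=A(k,r_i)^{2^k}\prod_\alpha\Phi'(h_\alpha,\zeta'_\alpha),
\]
by Lemma \ref{lem:BL}. Summing over $(\zeta'_\alpha)$ and integrating over $C^k(X^{i-1})$ proves the first inequality.
\end{proof}

\noindent Both $H^0$ and $\Xi^0$ are single points, so $I_0=\mathcal N_0^{2^k}$. Theorem \ref{thm:nil} follows from \eqref{eq:start} and $t$ applications of Claim \ref{cl:step}. \qed

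\subsection{Several frequencies}

\begin{corollary}\label{cor:nil}
Let $X$ have degree $k-1$ and let $r\geq0$. If $F\in L^p(X)$ is orthogonal to all vertical characters of rank less than $r$, then $\|F\|_{U^k}\leq A(k,r)\|F\|_p$.
\end{corollary}

\begin{proof}
For $r=0$ this is \eqref{eq:trivial}. If $r\geq1$ and $k=2$, then $F=0$. So let $k\geq3$, which gives $p\geq2$. Taking Fej\'er means along the torus $G_s/(\Gamma\cap G_s)$, we may assume that $F=\sum_\xi F_\xi$ is a finite sum over frequencies of rank at least $r$. The measure on cubes is invariant under $\cP_s(G_s)$. So by \eqref{eq:dual}, $\cT_k(F_{\xi_\alpha})=0$ unless all the $\xi_\alpha$ are equal. Hence
\[
\|F\|_{U^k}^{2^k}=\sum_\xi\|F_\xi\|_{U^k}^{2^k}\leq A(k,r)^{2^k}\Big(\sum_\xi\|F_\xi\|_p^p\Big)^{2^k/p}.
\]
Finally $\sum_\xi\|F_\xi\|_p^p\leq\|F\|_p^p$, by Plancherel's theorem on each orbit of the torus and $p\geq2$.
\end{proof}

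\section{Localization around a single multiprogression}\label{sec:loc}

\subsection{Multiprogressions}

If $Q$ has dimension $d$, then $Q-Q$ is covered by $2^d$ translates of $Q$, and the $t$-fold sumset of $Q$ is covered by $t^d$ translates. The next lemma adapts the usual rank reduction for discrete progressions \cite[Chapter 3]{TV}.

\begin{lemma}\label{lem:proper}
A multiprogression $Q$ of dimension $d$ lies in a proper multiprogression of dimension at most $d$ which is covered by $O_d(1)$ translates of $Q$.
\end{lemma}

\begin{proof}
Let $\sigma$ be linear and bijective on $\R^n\times\{0\}$. For a symmetric convex body $K\subset\R^d$, put $Q(K)=\sigma(K\cap\Lambda_d)$. Covering $tK$ by translates of $K/2$ shows that $Q(tK)$ is covered by $O_{t,d}(1)$ translates of $Q(K)$. The set $Q-Q$ has the form $Q(K)$. So it suffices to find a proper multiprogression $Q'$ with $Q(K)\subset Q'\subset Q(C_dK)$. We use induction on $d\geq n$.

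By John's theorem, $K$ is comparable to an ellipsoid. Complete the square in the continuous variables and take a reduced basis in the discrete ones. After this linear change of coordinates, which preserves $\Lambda_d$, there is a product of symmetric intervals $K'$ with $K\subset K'\subset CK$, where $C=C(d)$. Then $Q(K')$ is a multiprogression. If it is proper, we are done.

Otherwise $\sigma(v)=0$ for some nonzero $v\in4CK\cap\Lambda_d$. The discrete part of $v$ is nonzero, and after dividing $v$ by an integer it is primitive. Then $\Lambda_d/\Z v\cong\Lambda_{d-1}$, and $\sigma$ factors through $\R^d/\R v$. Let $\bar K$ be the image of $K$ in this quotient. A point of $t\bar K\cap\Lambda_{d-1}$ lifts to a point of $\Lambda_d$ in $tK+[0,1]v$. Thus $Q(K)\subset Q(\bar K)$ and $Q(t\bar K)\subset Q((t+4C)K)$. Apply the induction hypothesis to $\bar K$.
\end{proof}

\noindent Put $a=p_{k-1}$ and $b=p/a=2k/(k+1)$, so that $1<b<k$. Define
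\[
R(f,g)=\Big(\int\Big(\int|f(x)g(x+h)|^a\,dx\Big)^kdh\Big)^{1/(ak)}.
\]
This quantity is symmetric, and subadditive in each argument. Young's inequality and its weak-type form give $R(f,g)\leq\|f\|_p\|g\|_p$ and $R(f,g)\leq C\|f\|_{p,\infty}\|g\|_p$. We also have
\begin{equation}\label{eq:edge}
|\cT_k(f_\alpha)|\leq\prod_{\{\alpha,\alpha'\}}R(f_\alpha,f_{\alpha'}),
\end{equation}
where the product is over the edges of the cube in any one direction. To see this, fix the increment in that direction, use $|\cT_{k-1}(g_\beta)|\leq\prod\|g_\beta\|_a$, and then apply H\"older's inequality, as in \cite{ET,Ne}.

The following lemma is in essence Christ's description of quasi-extremizers for Young's inequality \cite{Ch}.

\begin{lemma}\label{lem:conc}
If $\|f\|_p\leq1$ and $\|f\|_{U^k}\geq\delta$, then $\int_Q|f|\geq c|Q|^{1/p'}$ for a multiprogression $Q$ of dimension at most $C$. Here $c,C>0$ depend only on $k,n,\delta$.
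\end{lemma}

\begin{proof}
By \eqref{eq:edge}, $R(f,f)\geq\delta^2$. Let $E_l=\{2^l\leq|f|<2^{l+1}\}$. The levels with $2^l|E_l|^{1/p}<\epsilon$ contribute a function of weak $L^p$ norm $O(\epsilon)$, and at most $\epsilon^{-p}$ levels remain. Fix $\epsilon$ small. Then for two of the remaining sets $E,E'$, the function $u(h)=|E\cap(E'-h)|$ satisfies $\int u^k\geq c(|E||E'|)^{(k+1)/2}$.

Since $\int u=|E||E'|$ and $u\leq\min(|E|,|E'|)$, the two measures are comparable and $\int u^2\geq c|E|^3$. By the Cauchy-Schwarz inequality, $\|1_E*1_E\|_2^2\geq c|E|^3$. Approximate $E$ in measure, as closely as needed, by $\lambda(S+[0,1]^n)$ with $\lambda>0$ and $S\subset\Z^n$ finite. Then $x_1+x_2=x_3+x_4$ has at least $c(\#S)^3$ solutions in $S$. The theorems of Balog-Szemer\'edi-Gowers and Freiman \cite[Chapters 2 and 5]{TV} give a generalized arithmetic progression $S'\subset\Z^n$ of dimension at most $C$, with $\#S'\leq C\#S$ and $\#(S\cap S')\geq c\#S$. Take $Q=\lambda(S'+[0,1]^n)$.
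\end{proof}

\subsection{Separation of scales}

The next argument is a form of concentration compactness \cite{Li}. Fix a nonprincipal ultrafilter on the indices $j$. Until the end of Section \ref{sec:erg}, limits in $j$ are taken along it, and assertions about $j$ are meant for a set of indices in it.

Let $\mathbf L$ be the Banach space of bounded sequences $\mathbf f=(f_j)$ in $L^p(\R^n)$, with $\|\mathbf f\|_p=\lim\|f_j\|_p$, modulo sequences of norm zero. Put $\|\mathbf f\|_{U^k}=\lim\|f_j\|_{U^k}$. As a Banach lattice, $\mathbf L$ is itself an $L^p$ space \cite{He}. Two elements are \emph{disjoint} if $\min(|\mathbf f|,|\mathbf g|)=0$. For every closed lattice ideal $I$, each $\mathbf f$ is uniquely the sum of an element of $I$, its \emph{component in $I$}, and an element disjoint from $I$.

A \emph{scale} is a sequence $\mathbf Q=(Q_j)$ of multiprogressions of bounded dimension. Let $I(\mathbf Q)$ be the closed ideal generated by the sequences $|Q_j|^{-1/p}1_{x_j+Q_j}$, with arbitrary $x_j\in\R^n$. Explicitly, it is the closure of the set of $\mathbf g$ such that
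\begin{equation}\label{eq:ideal}
|g_j|\leq C|Q_j|^{-1/p}1_{S_j+Q_j},\qquad\#S_j\leq C,
\end{equation}
for some constant $C$ and some sets $S_j$. If $\mathbf h$ is disjoint from $I(\mathbf Q)$, then
\begin{equation}\label{eq:vanish}
\lim|Q_j|^{q/p-1}\sup_x\int_{x+Q_j}|h_j|^q=0\qquad(1\leq q<p).
\end{equation}
Indeed, for the uniform probability measure on any translates $x_j+Q_j$, the functions $|Q_j|^{1/p}h_j$ are bounded in $L^p$ and tend to zero in measure.

\begin{proposition}\label{prop:profile}
For each $\mathbf f\in\mathbf L$ there are at most countably many scales $\mathbf Q^l$ such that the components $\mathbf f^l$ of $\mathbf f$ in $I(\mathbf Q^l)$ satisfy
\[
\sum_l\|\mathbf f^l\|_p^p\leq\|\mathbf f\|_p^p,\qquad\sum_l\|\mathbf f^l\|_{U^k}^{2^k}=\|\mathbf f\|_{U^k}^{2^k}.
\]
\end{proposition}

\begin{proof}
First, two ideals $I(\mathbf Q)$ and $I(\mathbf Q')$ are equal or disjoint. Suppose they are not disjoint. Then two of their generators are not disjoint, so some intersections $W_j=(x_j+Q_j)\cap(x_j'+Q_j')$ satisfy $|W_j|\geq c\max(|Q_j|,|Q_j'|)$. Choose a maximal set $S_j\subset Q_j$ for which the translates $x+W_j$, $x\in S_j$, are disjoint. Then $\#S_j\leq|Q_j+W_j|/|W_j|$ is bounded, and $Q_j\subset S_j+W_j-W_j$. So $Q_j$ is covered by boundedly many translates of $Q_j'$. By symmetry the ideals are equal.

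It follows that $\mathbf f$ has at most countably many nonzero components $\mathbf f^l$ in distinct ideals, and that $\sum\|\mathbf f^l\|_p^p\leq\|\mathbf f\|_p^p$. The remainder $\mathbf f-\sum\mathbf f^l$ is disjoint from every $I(\mathbf Q)$. Its $U^k$ seminorm is zero, by Lemma \ref{lem:conc} and \eqref{eq:vanish} with $q=1$.

It remains to show that $\|\mathbf g+\mathbf h\|_{U^k}^{2^k}=\|\mathbf g\|_{U^k}^{2^k}+\|\mathbf h\|_{U^k}^{2^k}$ when $\mathbf g\in I(\mathbf Q)$ and $\mathbf h$ is disjoint from $I(\mathbf Q)$. In each mixed term of the expansion, some edge has $\mathbf g$ at one end and $\mathbf h$ at the other. By \eqref{eq:edge} it suffices to prove $R(g_j,h_j)\to0$, and we may take $g_j=|Q_j|^{-1/p}1_{x_j+Q_j}$. Put $u_j(x)=|Q_j|^{-1/b}\int_{x+Q_j}|h_j|^a$. Then $\|u_j\|_b=O(|Q_j|^{1-1/b})$, while $\|u_j\|_\infty=o(|Q_j|^{1-2/b})$ by \eqref{eq:vanish}. Therefore
\[
R(g_j,h_j)^{ak}=\|u_j\|_k^k\leq\|u_j\|_b^b\|u_j\|_\infty^{k-b}=o(|Q_j|^{k+1-2k/b})=o(1).\qedhere
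\]
\end{proof}

\section{Passage to a nilmanifold}\label{sec:model}

\subsection{Preparation}

We quote three results about compact $s$-step nilspaces of finite rank; see \cite{Ca} for the definitions. Such a space has sets of cubes, which carry Haar measures, and it has $s$ structure groups, which are compact abelian Lie groups. There are countably many such spaces $Y_1,Y_2,\dots$, and we fix a Riemannian metric on each. A \emph{morphism} is a continuous map that preserves cubes. It is \emph{$\delta$-balanced} if, for each $l\leq1/\delta$, it sends Haar measure on $l$-cubes to within $\delta$ of Haar measure on $l$-cubes, in a fixed metric for the weak topology.

\begin{enumerate}
\item[(N1)] \cite[Theorem 1.5]{CS} Given positive numbers $\epsilon,\delta_1,\delta_2,\dots$, there is $l_0$ such that the following holds. Every Borel function $v$ with $|v|\leq1$ on a compact abelian Lie group $K$ can be written as $F_0\circ\phi+v'+v''$. Here, for some $l\leq l_0$, the map $\phi$ is a $\delta_l$-balanced morphism from $K$ to one of $Y_1,\dots,Y_l$, the function $F_0$ is $l$-Lipschitz, $|F_0|\leq1$, $|v''|\leq1$, $\|v'\|_1\leq\epsilon$ and $\|v''\|_{U^k}\leq\delta_l$.
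\item[(N2)] \cite[Theorem 3.2]{CGS} For each such nilspace $Y$ and each $d$ there is $\delta>0$ with the following property. If a finite abelian group with at most $d$ generators has a $\delta$-balanced morphism to $Y$, then all structure groups of $Y$ after the first are tori.
\item[(N3)] \cite[Theorem 2.9.17 and Remark 2.9.19]{Ca} If all structure groups of $Y$ are tori, then $Y$ with its cubes is a filtered nilmanifold of degree $s$.
\end{enumerate}

In this section we allow $n=0$. Let $d\geq\max(n,1)$, and for $n<i\leq d$ let $N'_{i,j}$ be primes tending to infinity with $j$. Put
\[
\pi_j(y)=\Big(\frac{y_1}3,\dots,\frac{y_n}3,\frac{y_{n+1}}{N'_{n+1,j}},\dots,\frac{y_d}{N'_{d,j}}\Big),\qquad K_j=\pi_j(\Lambda_d)/\Z^d\subset\R^d/\Z^d.
\]
Give $K_j$ its Haar probability measure. We use the notation $\|\mathbf u\|_p$ and $\|\mathbf u\|_{U^k}$ also for sequences $u_j\in L^p(K_j)$.

\begin{proposition}\label{prop:model}
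Let $\mathbf u$ be a limit, in the norm $\|\cdot\|_p$, of uniformly bounded sequences on $K_j$, and let $0<\epsilon<1$. There are a filtered nilmanifold $Y=\tilde G/\tilde\Gamma$ of degree $s$, morphisms $\phi_j:K_j\to Y$, and $F\in L^p(Y)$ with the following properties.
\begin{enumerate}
\item[(i)] $\lim\langle u_j,H\circ\phi_j\rangle=\langle F,H\rangle$ for every $H\in C(Y)$.
\item[(ii)] $\|F\|_p\leq\|\mathbf u\|_p$ and $\|F\|_{U^k}\geq\|\mathbf u\|_{U^k}-\epsilon$.
\item[(iii)] $\phi_j(\pi_j(y))=\tilde g_j(y)\tilde\Gamma$ for $y\in\Lambda_d$, with $\tilde g_j:\R^d\to\tilde G$ polynomial.
\item[(iv)] There is a surjective homomorphism $\chi:\tilde G\to\R^d$ with $\chi(\tilde G_2)=0$ and $\chi(\tilde\Gamma)\subset\Z^d$, and there are $\theta_j\in[0,1]^d$, such that $\chi(\phi_j(x))=x+\theta_j$ modulo $\Z^d$ for $x\in K_j$.
\end{enumerate}
\end{proposition}

\subsection{Proof of Proposition \ref{prop:model}}

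Choose $\mathbf u^0$ with $|u_j^0|\leq M$ and $\|\mathbf u-\mathbf u^0\|_p\leq\epsilon/4$. To make the model see the coordinates, we regularize
\[
v_j(x)=u_j^0(x)+(M+2)\sum_{i=1}^de(x_i).
\]
Apply (N1) to a fixed multiple of $v_j$, with a small fixed $L^1$ error. There is one $l$ for which decompositions exist with $\delta_l$ arbitrarily small. Otherwise we could choose, for each $l$, a value $\delta_l$ for which they do not exist, and (N1) would fail for this sequence. Only finitely many nilspaces occur for this $l$, and the Lipschitz functions converge uniformly by the Arzel\`a-Ascoli theorem. We obtain one nilspace $Y$, one continuous $F_0$, and $o(1)$-balanced morphisms $\phi_j$ with
\begin{equation}\label{eq:reg}
v_j=F_0\circ\phi_j+v_j'+v_j'',\qquad\|\mathbf v'\|_p\leq\epsilon/4,\qquad\|\mathbf v''\|_{U^k}=0.
\end{equation}
All terms are uniformly bounded, which is why the $L^1$ error controls the $L^p$ error.

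Restrict $\phi_j$ to the finite group obtained from $K_j$ by replacing each circle with a sufficiently large cyclic subgroup. By continuity the restrictions are still $o(1)$-balanced, so (N2) applies. Next compose $\phi_j$ with the projection of $Y$ to the component group of its first structure group. This is a continuous affine map from $K_j$ to a fixed finite group, so it is constant, because the primes tend to infinity. By balance the finite group is trivial. Now (N3) shows that $Y=\tilde G/\tilde\Gamma$ is a filtered nilmanifold.

\emph{Property (iii).} We show by induction on $s$ that every morphism $\phi:\Lambda_d\to Y$ lifts to a polynomial map. Lift it modulo $\tilde G_s$, and then lift the coefficients to obtain a polynomial map $g_0$ into $\tilde G$. Then $\phi(y)=z(y)g_0(y)\tilde\Gamma$, with $z$ a continuous map into the torus $\tilde G_s/(\tilde\Gamma\cap\tilde G_s)$. Two $k$-cubes which agree modulo $\tilde G_s$ differ by an element of $\cP_s(\tilde G_s)$, so the $k$th differences of $z$ vanish. Use Newton's interpolation formula in the discrete variables and the simple connectedness of $\R^n$ in the others. This lifts $z$ to a polynomial of degree at most $s$ with values in $\tilde G_s$, as required.

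\emph{Property (iv).} Fourier coefficients on $K_j$ are bounded by the $U^2$ norm, and hence by the $U^k$ norm. So \eqref{eq:reg} gives $\lim|\langle F_0\circ\phi_j,e(x_i)\rangle|\geq1$. Let $F_1$ be the average of $F_0$ over the orbits of $\tilde G_2$. The group $C^2(\tilde G)$ contains $\tilde G_2$ acting on a single vertex, so $\|F_0-F_1\|_{U^2(Y)}=0$. By balance, we may therefore replace $F_0$ by $F_1$ in this correlation.

The function $F_1$ is continuous on the torus $\tilde G/\tilde G_2\tilde\Gamma$. Approximating it by trigonometric polynomials, we find a character $e(\chi_i)$ of this torus such that $e(\chi_i\circ\phi_j)$ is not orthogonal to $e(x_i)$. But $e(\chi_i\circ\phi_j)$ is a constant multiple of a character of $K_j$. Hence it equals $e(x_i+\theta_{i,j})$. Put $\chi=(\chi_1,\dots,\chi_d)$. Its image is a rational subspace of $\R^d$. If it were proper, a fixed nontrivial character of $\R^d/\Z^d$ would be constant on $K_j$, which is impossible for large primes.

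\emph{Properties (i) and (ii).} Let $\theta=\lim\theta_j$, and put $F_2=F_0-(M+2)\sum_ie(\chi_i-\theta_i)$. By (iv) and \eqref{eq:reg},
\[
u_j=F_2\circ\phi_j+w_j+v_j'',\qquad\|\mathbf w\|_p\leq\epsilon/2.
\]
By balance, $\lim\|H\circ\phi_j\|_{p'}=\|H\|_{p'}$ for continuous $H$. So (i) defines $F\in L^p(Y)$ by duality, with $\|F\|_p\leq\|\mathbf u\|_p$. Average \eqref{eq:corner} over the cubes of $K_j$ and apply the Gowers-Cauchy-Schwarz inequality. This gives $\lim\langle v_j'',H\circ\phi_j\rangle=0$ for all $H$, and thus $\|F-F_2\|_p\leq\epsilon/2$. Finally, balance and \eqref{eq:trivial} give
\[
\|\mathbf u\|_{U^k}\leq\|F_2\|_{U^k(Y)}+\epsilon/2\leq\|F\|_{U^k(Y)}+\epsilon.
\]
This completes the proof. \qed

\section{Conclusion for Euclidean spaces}\label{sec:euclid}

\subsection{Proof of Theorem \ref{thm:seq}}

Let $\mathbf f$ be $m$-null. The ultrafilter is arbitrary and $2^k\geq p$. So by Proposition \ref{prop:profile} it suffices to prove
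\begin{equation}\label{eq:goal}
\|\mathbf h\|_{U^k}\leq A(k,m+1)\|\mathbf h\|_p
\end{equation}
when $\mathbf h$ is the component of $\mathbf f$ in an ideal $I(\mathbf Q)$.

\subsubsection{Reduction to a box}
Up to an arbitrarily small error, $h_j$ is supported on a set $S_j+Q_j$ as in \eqref{eq:ideal}. This set lies in the multiprogression $Q_j+\sum_{x\in S_j}\{0,x\}$. By Lemma \ref{lem:proper} it lies in a proper multiprogression $Q_j'$ of bounded dimension, covered by boundedly many translates of $Q_j$. It is therefore enough to prove \eqref{eq:goal} for $(1_{Q_j'}h_j)$.

Along the ultrafilter, the dimension of $Q_j'$ is constant, and each discrete side length either is constant or tends to infinity. Fixing the coordinates of constant length cuts $Q_j'$ into a fixed number of slices. By Lemma \ref{lem:transfer} we may compute in the box which parametrizes $Q_j'$. Apply the Gowers-Cauchy-Schwarz inequality within the slices, and Lemma \ref{lem:BL} with $i=1$, $\rho=0$ in the fixed coordinates. This bounds the $U^k$ norm by the $\ell^p$ sum of the $U^k$ norms of the slices. So it is enough to treat one slice $Q_j''=\sigma_j(B_j)$. It is a proper multiprogression of some dimension $d$, its discrete side lengths $N_{i,j}$ tend to infinity, and its measure is comparable to $|Q_j|$.

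Choose primes $N'_{i,j}\in[3N_{i,j},6N_{i,j}]$, and define $u_j$ on $K_j$ by
\[
u_j(\pi_j(y))=|Q_j''|^{1/p}h_j(\sigma_j(y))\quad(y\in B_j),\qquad u_j=0\ \text{ elsewhere}.
\]
It is supported in $[0,\frac13]^d$. By Lemma \ref{lem:transfer}, it suffices to prove \eqref{eq:goal} for $\mathbf u$. By \eqref{eq:ideal}, $\mathbf u$ is a limit of uniformly bounded sequences.

The difference $\mathbf f-\mathbf h$ is disjoint from $I(\mathbf Q)$. By \eqref{eq:vanish} with $q=1$, the sequences $\mathbf f$ and $\mathbf h$ have the same limiting correlations with packets on $Q_j''$. Since $\mathbf f$ is $m$-null,
\begin{equation}\label{eq:null}
\lim\ \mathbb E_{y\in B_j}\,u_j(\pi_j(y))\,\overline{e(\ell_j(y))F'(g_j(y)\Gamma)}=0
\end{equation}
for every vertical character $F'$ of rank at most $m-d$, all polynomial maps $g_j$, and all real affine functions $\ell_j$. To absorb the factor $e(\ell_j)$, multiply the nilmanifold by $\R/\Z$, with $\R$ placed in every term of the filtration up to degree $s$. This does not change the rank.

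\subsubsection{The fibres of the model}
Apply Proposition \ref{prop:model} to $\mathbf u$. Put $G=\ker\chi$ and $\Gamma=G\cap\tilde\Gamma$, with the filtration $G_i=G\cap\tilde G_i$. The group $\Gamma_0=\chi(\tilde\Gamma)$ has finite index in $\Z^d$. So $G$ is rational, and $Y$ fibres over the torus $\R^d/\Gamma_0$ with fibre $X=G/\Gamma\subset Y$. Below, ranks are computed in $X$.

\begin{claim}\label{cl:low}
Let $\xi$ be a vertical frequency of $X$ of rank at most $m-d$. If $H\in C(Y)$ satisfies $H(zx)=e(\xi(z))H(x)$ for $z\in G_s$, then $\langle F,H\rangle=0$.
\end{claim}

\begin{proof}
We split $\tilde g_j$ into a slowly varying factor, a factor in $G$ and a lattice factor, in the manner of Green and Tao \cite{GTr}. Choose $\gamma_1,\dots,\gamma_d\in\tilde\Gamma$ whose images form a basis of $\Gamma_0$. Define $\kappa:\R^d\to\tilde G$ by
\[
\kappa\Big(\sum_it_i\chi(\gamma_i)\Big)=\gamma_1^{t_1}\cdots\gamma_d^{t_d}.
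\]
This map is polynomial, $\chi\circ\kappa$ is the identity, and $\kappa(\Gamma_0)\subset\tilde\Gamma$. By (iii) and (iv), the map $L_j(y)=\chi(\tilde g_j(y))-\pi_j(y)-\theta_j$ is affine and sends $\Lambda_d$ into $\Z^d$. For $w$ in a fixed set of representatives of $\Z^d/\Gamma_0$, put
\[
g_{j,w}(y)=\kappa(\pi_j(y)+\theta_j+w)^{-1}\,\tilde g_j(y)\,\kappa(L_j(y)-w)^{-1}.
\]
This map is polynomial and is annihilated by $\chi$, so it is a polynomial map into $G$. For $y\in\Lambda_d$,
\[
H(\phi_j(\pi_j(y)))=\sum_w1_{w+\Gamma_0}(L_j(y))\,H\big(\kappa(\pi_j(y)+\theta_j+w)\,g_{j,w}(y)\tilde\Gamma\big).
\]
By Fourier inversion on $\Z^d/\Gamma_0$, each indicator is an average of a fixed number of affine phases in $y$.

The function $(v,x)\mapsto H(\kappa(v+w)x)$ on $[0,2]^d\times X$ does not depend on $j$. It is a uniform limit of finite sums of terms $e(\lambda\cdot v)F'(x)$ with $F'\in C(X)$. It has frequency $\xi$ in $x$, so after projecting onto that frequency we may assume that each $F'$ has frequency $\xi$. Thus, on $B_j$, the function $H\circ\phi_j\circ\pi_j$ is approximated, uniformly in $j$, by bounded combinations of the functions in \eqref{eq:null}. The claim follows from (i).
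\end{proof}

\noindent Put $r=\max(m+1-d,0)$. By Claim \ref{cl:low}, the Fourier components of $F$ along $G_s$ vanish at all frequencies of rank less than $r$. Hence, for almost every $g\in\tilde G$, Corollary \ref{cor:nil} applies to the function $x\mapsto F(gx)$ on $X$. The formula $W(\chi(g))=\|F(g\,\cdot)\|_{L^p(X)}$ defines a function on $\R^d/\Gamma_0$ with $\|W\|_p=\|F\|_p$. Use \eqref{eq:quot} with the subgroup $G$, and then the Gowers-Cauchy-Schwarz inequality on $X$. We obtain
\[
\|F\|_{U^k(Y)}\leq A(k,r)\|W\|_{U^k(\R^d/\Gamma_0)}.
\]

By (i), (iv) and the support of $u_j$, the function $W$ is supported in $\theta+[0,\frac13]^d+\Z^d$, where $\theta=\lim\theta_j$. Apply Lemma \ref{lem:transfer} to the addition map $\R^d\times(\Z^d/\Gamma_0)\to\R^d/\Gamma_0$, and then Lemma \ref{lem:BL} with $i=1$. This gives $\|W\|_{U^k}\leq A(k,d)\|W\|_p$. Since $r+d\geq m+1$, property (ii) yields
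\[
\|\mathbf u\|_{U^k}-\epsilon\leq A(k,r+d)\|F\|_p\leq A(k,m+1)\|\mathbf u\|_p.
\]
Letting $\epsilon\to0$ proves Theorem \ref{thm:seq}. \qed

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:first}}

Sharpness is postponed to Section \ref{sec:sharp}. Up to isomorphism there are countably many filtered nilmanifolds, and each has countably many vertical frequencies. Choose a countable family of vertical characters which is uniformly dense for each frequency, and enumerate it. Suppose that Theorem \ref{thm:main} fails for some $\eta$. Let $f_j$ be a counterexample for $c=1/j$ and the first $j$ characters. Then $(f_j)$ is $m$-null, which contradicts Theorem \ref{thm:seq}.

For Theorem \ref{thm:first}, take $m=n$. The packet then has $d=n$ and $r=0$. By affine invariance we may assume $Q=[0,1]^n$. Lemma \ref{lem:zero} gives a polynomial $P$ such that $w=1_Qf\,e(-P)$ satisfies
\[
\Big|\int w(y)\overline{F'(g'(y)\Gamma')}\,dy\Big|\geq c.
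\]
Here $F'$ belongs to a fixed finite set of continuous functions on nilmanifolds of degree $s-1$.

If $k=2$, then $F'$ is constant and the first conclusion follows. Otherwise apply \eqref{eq:corner}, with $l=s$ and $\epsilon=c/2$, to the cubes $g'(y+\alpha\cdot h)\Gamma'$. Average over those $h$ for which $y+h_1,\dots,y+h_s\in Q$. Since $\|w\|_1\leq1$, we bound $c/2$ by a bounded number of inner products $\cT_s$. In each of them one entry is $w$, and the others are bounded functions supported in $[-k,k]^n$. The Gowers-Cauchy-Schwarz inequality gives $\|w\|_{U^{k-1}}\geq c'$.

If $k\leq3$, then $F'$ is a function on a torus and $g'$ is affine. Approximating $F'$ by a trigonometric polynomial gives $|\int_Qf\,e(-P')|\geq c'$ for some $P'$ of degree at most $k-1$. Now approximate $1_Q$ in $L^{p'}$ by a finite linear combination of Gaussians. One of these Gaussians, multiplied by $e(P')$, is the required extremizer. \qed

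\section{Extension to ergodic systems and cyclic groups}\label{sec:erg}

\noindent A totally ergodic $s$-step nilsystem is a filtered nilmanifold $X=G/\Gamma$ of degree $s$ with a unipotent affine transformation $T$. Its filtration is given, for $i\geq2$, by the lower central series of the group generated by $G$ and $T$. This is the filtration meant in Theorem \ref{thm:erg}(a). With it, the Host-Kra seminorms of the system are the seminorms $U^k(X)$ of Section \ref{sec:basics}; see \cite[Chapters 11 and 12]{HKb}.

\begin{proof}[Proof of Theorem \ref{thm:erg}, except sharpness]
(a) The structure theorem of Host and Kra \cite{HK} provides $s$-step nilfactors $X_l$ such that $\|f-\mathbb E(f\mid X_l)\|_{U^k}\to0$ for bounded $f$. This extends to $f\in L^p$, because $\|f\|_{U^k}\leq\|f\|_p$ on ergodic systems \cite{ET}. For large $l$, the function $F=\mathbb E(f\mid X_l)$ satisfies
\[
\|F\|_{U^k}>A(k,r+1)\|f\|_p\geq A(k,r+1)\|F\|_p.
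\]
By Corollary \ref{cor:nil}, $F$ is not orthogonal to some vertical character of rank at most $r$. Hence neither is $f$.

(b) Suppose the statement fails. As in the proof of Theorem \ref{thm:main}, we obtain counterexamples $f_j$ on $\Z/N_j\Z$ whose correlations with each vertical character of rank at most $r$ tend to zero, uniformly in the polynomial map. In particular their Fourier coefficients tend to zero uniformly. Since $\|f_j\|_{U^k}\geq\eta$, this forces $N_j\to\infty$. Apply Proposition \ref{prop:model} with $n=0$, $d=1$ and $\epsilon<\eta$. By (i) and (iii), $F$ is orthogonal to all vertical characters on $Y$ of rank at most $r$. Then (ii) contradicts Corollary \ref{cor:nil}.
\end{proof}

\section{Sharpness of the thresholds}\label{sec:sharp}

\subsection{Euclidean spaces}

Put $d=m+1$. Choose a continuous $\varphi\geq0$ supported in $[0,1]^d$, with $\|\varphi\|_p=1$ and $\|\varphi\|_{U^k(\R^d)}$ as close to $A(k,d)$ as we please. With $e_1$ the first basis vector, put
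\[
B_j=[0,1]^n\times\{0,\dots,j\}^{d-n},\qquad\sigma_j(x,w)=x+\sum_{i=1}^{d-n}j^{3i}w_ie_1,\qquad Q_j=\sigma_j(B_j).
\]
For $j\geq2$, the map $\sigma_j$ is injective on the $j$-fold sumset of $B_j$. Let $f_j$ be supported on $Q_j$, with $f_j(\sigma_j(x,w))=|Q_j|^{-1/p}\varphi(x,w/j)$. By Lemma \ref{lem:transfer} and the convergence of Riemann sums, $\|f_j\|_p\to1$ and $\|f_j\|_{U^k}\to\|\varphi\|_{U^k}$.

Let $Q_j'$ be any multiprogressions of dimension at most $m$, and put $W_j=Q_j\cap Q_j'$. We claim that $|W_j|=o(\max(|Q_j|,|Q_j'|))$. If not, the three measures are comparable along a subsequence. Use $(x,w/j)\in[0,1]^d$ as coordinates on $Q_j$. Along a further subsequence, the measures $|Q_j|^{-1}1_{W_j}$ converge weakly to a nonzero measure dominated by Lebesgue measure on $\R^d$. Its support contains affinely independent points $a_0,\dots,a_d$.

Choose $a_{i,j}\in W_j$ whose coordinates tend to $a_i$. Let $U_j$ be the part of $W_j$ with coordinates in a small fixed ball about $a_0$, so that $|U_j|\geq c|Q_j|$. There are $\binom{t+d}d$ sums of $t$ of the points $a_{i,j}$, with repetition. For large $j$, the translates of $U_j$ by these sums are disjoint; the required size of the ball does not depend on $t$. They all lie in the $(t+1)$-fold sumset of $Q_j'$. Hence
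\[
c\binom{t+d}d|Q_j|\leq(t+1)^m|Q_j'|.
\]
This is false for large $t$, because $d=m+1$. The claim follows.

For $1\leq q<p$ we now have
\[
|Q_j'|^{1/p-1/q}\|1_{Q_j'}f_j\|_q\leq\|\varphi\|_\infty\Big(\frac{|W_j|}{|Q_j|}\Big)^{1/p}\Big(\frac{|W_j|}{|Q_j'|}\Big)^{1/q-1/p}\longrightarrow0.
\]
With $q=1$, this shows that $(f_j)$ is $m$-null, so Theorem \ref{thm:main} is sharp. With $m=n$ and $q=p_{k-1}$, it shows that the first conclusion of Theorem \ref{thm:first} fails for $f_j$ when $j$ is large. The second fails too: truncate the Gaussian to a large parallelepiped and use $q=1$.

\subsection{Ergodic systems}

Let $t\geq2$. Give $G=\R\times\R^{t-1}\times\R^{t-1}$ the product
\[
(x',y',z')(x,y,z)=(x+x',\,y+y',\,z+z'-xy'),
\]
and let $\Gamma$ be its integer points. Define a matrix $S$ by $Se_i=e_i+e_{i+1}$, with $e_t=0$. Then $\tau(x,y,z)=(x,Sy,Sz)$ is an automorphism of $G$ which preserves $\Gamma$. For $1,\theta,\theta'$ rationally independent, put
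\[
T(g\Gamma)=(\theta,\theta'e_1,0)\,\tau(g)\Gamma.
\]
This is a $t$-step nilsystem. For $2\leq i\leq t$, the group $G_i$ is given by $x=0$, by $y_l=0$ for $l<i$, and by $z_l=0$ for $l<i-1$. The induced map on $G/G_2\Gamma$ is the rotation by $(\theta,\theta')$, so the system is totally ergodic \cite[Chapter 11]{HKb}.

The frequency $\xi=z_{t-1}$ has commutator form $x'y_{t-1}-xy'_{t-1}$, up to sign, so it has rank $1$. For a bounded function $\varphi\geq0$ which vanishes outside $[0,1)$, put
\[
F_\varphi(x,y,z)=\sum_{l\in\Z}\varphi(x+l)\,e(z_{t-1}-ly_{t-1}).
\]
This is a function on $G/\Gamma$ with frequency $\xi$, and $\|F_\varphi\|_p=\|\varphi\|_p$.

On a random cube, the coordinates $x$, $y_l$ and $z_l$ are polynomials in $\alpha$ of degrees $1$, $l$ and $l+1$, with independent coefficients uniform in $[0,1)$. If $k>t$, the coordinate $z_{t-1}$ cancels from the Gowers inner product. Integrating in $y_{t-1}$ and using \eqref{eq:dual} gives
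\begin{equation}\label{eq:zak}
\|F_\varphi\|_{U^k}^{2^k}=\int_{[0,1]^{k+1}}\sum_{l\in\cP_{k-t}(\Z)}\prod_\alpha\varphi(x+\alpha\cdot h+l_\alpha)\,dx\,dh.
\end{equation}
For $t=k-1$, the right side is $\|\varphi\|_{U^k(\R)}^{2^k}$.

Take $t=k-1$ and form the product of $r+1$ such systems, with rationally independent parameters. The tensor power of $F_\varphi$ has rank $r+1$, and its ratio of norms can be made arbitrarily close to $A(k,r+1)$. A factor map between ergodic nilsystems is induced by a homomorphism which maps each term of the filtration onto the corresponding term \cite[Chapter 13]{HKb}. So a vertical character on a nilfactor pulls back to one of the same rank. If that rank is at most $r$, its frequency differs from ours, and the two functions are orthogonal. This proves that Theorem \ref{thm:erg}(a) is sharp. It also shows that the constant in Theorem \ref{thm:nil} cannot be lowered for any $k\geq3$ and any $r$.

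\subsection{Proof of Theorem \ref{thm:false}}

Take $t=2$, which is the Heisenberg nilsystem, and let $f=F_\varphi$ with $\varphi=1_{[0,1)}$. Then $|f|=1$.

A polynomial phase of degree at most $l$ is a function $e(P)$, where $P$ is measurable with values in $\R/\Z$, $\Delta^{l+1}P=0$, and $\Delta P=P\circ T-P$. Those of degree at most $1$ are the eigenfunctions $e(ax+by+c)$, with $a,b\in\Z$. We show that there are no others.

Let $P$ have degree at most $2$, so that $\Delta P=ax+by+c$. For central $z$, the function $P(z\,\cdot)-P$ is invariant, hence constant. So $e(P)$ has a vertical frequency. Since $\|e(P)\|_{U^3}=1$, Theorem \ref{thm:nil} shows that this frequency has rank zero, and hence is zero. Thus $e(P)$ is a function of $(x,y)$. The moduli of its Fourier coefficients are invariant under the shift by $(a,b)$, so $a=b=0$. By induction every polynomial phase has degree at most $1$, and is therefore orthogonal to $f$.

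Let $(x,h)$ be uniform in $(\R/\Z)^{k+1}$, and put $u_\alpha=\{x+\alpha\cdot h\}$. By \eqref{eq:zak}, $\|f\|_{U^k}^{2^k}$ is the probability that $u\in\cP_{k-2}(\R)$. Call a direction of the cube \emph{free} if $u$ has the same increment along all edges in that direction. If two directions are free, then $u\in\cP_{k-2}(\R)$.

Fix $l$ directions. The subset sums of the other $k-l$ increments cut the circle into $2^{k-l}$ arcs; denote their lengths by $\lambda$. The chosen directions are free, with real increments $t_1,\dots,t_l$, exactly when these subset sums, shifted by $x$, avoid a certain arc of length $\sum|t_i|$. The set of such $x$ has measure $\sum_\lambda(\lambda-\sum|t_i|)_+$. Integrating over $(t_i)\in\R^l$, we find
\begin{equation}\label{eq:free}
\mathbb P(\text{$l$ given directions are free})=\frac{2^l}{(l+1)!}\,\mathbb E\sum_\lambda\lambda^{l+1}.
\end{equation}
For $l=2$, convexity bounds this below by $\frac23\,4^{2-k}$. If $k\geq63$, this exceeds $A(k,1)^{2^k}$, which is at most $2^k8^{-k-1}$.

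Now let $k=5$. The expectation in \eqref{eq:free} is $1$ for $l=5$ and $\frac13$ for $l=4$. For the remaining cases, note that changing the sign of an increment only rotates the subset sums. So we may take the increments ordered and in $[0,\frac12]$. For $l=3$, with increments $a\leq b$, the arcs have lengths $a,a,b-a,1-a-b$, and the expectation is $\frac{17}{120}$. For $l=2$, with increments $a\leq b\leq c$, there are three regions:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l|c|c}
\text{region}&\text{lengths taken twice}&\text{lengths taken once}&\text{prob.}&\text{mean of }\sum\lambda^3\\\hline
a+b\leq c&a,\ a,\ b-a&c-a-b,\ 1-a-b-c&\frac12&\frac{37}{320}\\
c\leq a+b\leq1-c&a,\ b-a,\ c-b&a+b-c,\ 1-a-b-c&\frac13&\frac{73}{960}\\
1-c\leq a+b&1-b-c,\ b-a,\ c-b&a+b-c,\ a+b+c-1&\frac16&\frac{131}{2880}
\end{array}
\]
Each region is a tetrahedron with vertices $(0,\frac12,\frac12)$, $(\frac14,\frac14,\frac12)$ and two consecutive points of the list $(0,0,\frac12)$, $(0,0,0)$, $(\frac13,\frac13,\frac13)$, $(\frac12,\frac12,\frac12)$. The mean of the cube of an affine function over a tetrahedron is the average of the $20$ cubic monomials in its four vertex values. This gives the last column, and so the expectation for $l=2$ is $\frac{49}{540}$.

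Let $S_l$ be the sum of \eqref{eq:free} over all sets of $l$ directions. Then $S_2=\frac{49}{81}$, $S_3=\frac{17}{36}$, $S_4=\frac29$ and $S_5=\frac2{45}$. By inclusion-exclusion, the probability that at least two directions are free is
\[
S_2-2S_3+3S_4-4S_5=\frac{121}{810}>\frac{120}{810}=A(5,1)^{32}.
\]
This proves Theorem \ref{thm:false}. \qed

\end{document}
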